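% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep 1

\topmatter
\title
A reflection proof of the permutability theorem\\
for $L$-isothermic surfaces
\endtitle

\abstract
We give a short proof of the permutability theorem of Musso and Nicolodi
for the Bianchi--Darboux transformation. When tangent planes are written as
suitably scaled affine functions on Minkowski space, the fourth surface is
the image of the first under the reflection that exchanges the two
transforms. The theorem follows by differentiating this reflection once.
We also recover the linear system which produces all the transforms.
\endabstract
\endtopmatter

\document

\subheading{1. Introduction}

\bigskip
\flushpar Surfaces governed by soliton equations usually admit a
transformation of B\"acklund type, and two transforms of one surface usually
have a common transform that can be found without integration. This paper
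deals with $L$-isothermic surfaces, that is, surfaces with curvature line
coordinates in which the third fundamental form is conformal. Their
transformations were studied classically by Eisenhart [E]; see also [RS].
Musso and Nicolodi [MN] obtained the Bianchi--Darboux transforms of such a
surface $F$ from a linear system. They then defined the superposition
$F^{(1)}\ast_F F^{(2)}$ of two transforms, and proved that it is a transform
of both and is symmetric in the two. Their argument is a computation with
Laguerre frames.

\medskip
\flushpar The present-day proof of such theorems is gauge theoretic
[BDPP],[Bu],[BHMR]. One attaches a pencil of flat connections to the surface,
shows that a Darboux transformation acts on the pencil by an explicit gauge
transformation, and transports parallel line bundles. This gives two
candidates for the fourth surface, which coincide by a cross-ratio identity.
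$L$-isothermic surfaces enter that theory through Lie sphere geometry, as
surfaces with a conserved quantity [BHPR],[CPR]. Another approach derives
permutability from the consistency of discrete nets by a continuum limit
[BS1].

\medskip
\flushpar The proof given here uses no frames, connections, cross-ratios or
limits. We represent the tangent planes of $F$, $F^{(1)}$, $F^{(2)}$ by null
vectors $\xi,\eta_1,\eta_2$, and let $R$ be the reflection in
$\eta_1-\eta_2$. There is a single candidate, $R\xi$, which is symmetric by
construction. A two-line computation shows that $R$, although it varies from
point to point, carries the Bianchi--Darboux pair $(\xi,\eta_2)$ to a
Bianchi--Darboux pair $(R\xi,\eta_1)$.

\medskip
\flushpar The closest earlier work is that of Bobenko and Suris. They describe
Darboux pairs in M\"obius geometry as Moutard transformations in the
light-cone [BS1, Theorem 1.26], and $L$-isothermic surfaces as Moutard nets of
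planes [BS2, Theorem 23]. Our formula (7) is their rule for completing a
quadrilateral of a discrete Moutard net in a quadric [BS2]. The orthogonality
argument in Theorem 1(i) appears, for curves, in [BHMR, \S3], and (6) is the
Laguerre form of Darboux's linear system. What we add is the Lemma of
Section 5 and the direct proof of permutability that it yields. No result of
these papers is assumed below.

\medskip
\flushpar Section 2 fixes notation, and Section 3 expresses the
Bianchi--Darboux condition as two first order equations. In Section 4 we
construct all transforms of a given surface. Section 5, which does not depend
on Section 4, proves the permutability theorem and checks that our fourth
surface is the superposition of [MN].

\bigskip
\subheading{2. $L$-isothermic surfaces}

\bigskip
\flushpar Let $M$ be a connected surface. By a {\it Legendre immersion} we
mean a map $F=(f,n):M\to\Bbb R^3\times S^2$ such that $n\cdot\text{d}f=0$ and
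$n$ is an immersion. Thus parabolic points are excluded, while $f$ may be
singular. A point $(P,t)$ of Minkowski space $\Bbb R^4_1$, with scalar product
$\text{d}P\cdot\text{d}P-\text{d}t^2$, stands for the sphere of center $P$ and
signed radius $t$. At each point of $M$ we identify $F$ with the null line
$\{(f-tn,t):t\in\Bbb R\}$ of its tangent spheres. The line through $S$ with
direction $a$ is denoted by $[S,a]$.

\medskip
\flushpar Let $V$ be the 5-dimensional space of affine functions on
$\Bbb R^4_1$. We write $\nabla\xi\in\Bbb R^4_1$ for the gradient of
$\xi\in V$, and put
$\langle\xi,\eta\rangle=\langle\nabla\xi,\nabla\eta\rangle$. The notation
$u\parallel e$ means that $u$ is a multiple of $e$.

\definition{Definition} A {\it lift} of $F$ is a nowhere zero multiple
$\xi:M\to V$ of
$$
\xi_0(P,t)=n\cdot(P-f)+t.\tag1
$$
\enddefinition

\flushpar A lift is null, and $\langle\text{d}\xi,\text{d}\xi\rangle$ is a
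positive multiple of $\text{III}=\text{d}n\cdot\text{d}n$. Lifts of two
immersions are orthogonal exactly where the normals agree. Since
$\text{d}\xi_0(P,t)=\text{d}n\cdot(P-f)$, the line $F$ is the common zero set
of $\xi,\xi_x,\xi_y$ in any coordinates $(x,y)$, and these three span the
affine functions vanishing on it.

Conversely, every null $\xi:M\to V$ with
$\langle\text{d}\xi,\text{d}\xi\rangle$ positive definite is a lift. Indeed,
rescale it to the form $n\cdot P+t-h$. Then $n$ is an immersion, and the
equations $n\cdot f=h$, $\text{d}n\cdot f=\text{d}h$ define a map $f$ with
$n\cdot\text{d}f=0$.

\medskip
\flushpar The value of $(\xi_0)_{xy}$ at $(f-tn,t)$ is
$t\,n_x\cdot n_y-n_x\cdot f_y$. Hence $(x,y)$ are curvature line coordinates,
that is, $\text{II}$ and $\text{III}$ are diagonal, if and only if
$$
\xi_{xy}\in\text{span}\{\xi,\xi_x,\xi_y\}.\tag2
$$
In that case $\langle\xi_x,\xi_y\rangle=0$.

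\definition{Definition} $F$ is {\it $L$-isothermic} if it has curvature line
coordinates $(x,y)$ that are conformal for $\text{III}$. In such {\it conformal
principal coordinates}, a lift is {\it normalized} if
$\langle\text{d}\xi,\text{d}\xi\rangle=\text{d}x^2+\text{d}y^2$. This
determines $\xi$ up to sign.
\enddefinition

\flushpar As in [MN], an $L$-isothermic surface comes with a fixed polarization
$\text{d}z^2$, $z=x+iy$, and is transformed away from the zeros of the
polarization. At umbilics, its curvature lines are understood to be the $x$-
and $y$-lines. Nothing below is affected by a change
$z\mapsto\pm z+\text{const}$.

\bigskip
\subheading{3. Sphere congruences and the Bianchi--Darboux transformation}

\bigskip
\flushpar A space-like immersion $S:M\to\Bbb R^4_1$ is a sphere congruence. Its
envelopes $F,\hat F$ are the two null lines through $S$ normal to it. In [MN],
$S$ is called a nondegenerate Darboux congruence, and $F,\hat F$ a
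Bianchi--Darboux pair, if the envelopes have the same curvature lines,
conformal third fundamental forms, and opposite orientations. We first write
this in terms of lifts $\xi,\eta$ of $F,\hat F$.

\medskip
\flushpar Put $a=\nabla\xi$ and $\hat a=\nabla\eta$, and let $\top$ denote
orthogonal projection onto the tangent plane $\{a,\hat a\}^\perp$ of $S$. Let
$(x,y)$ be curvature line coordinates for both envelopes. Differentiating
$\xi_x(S)=\xi_y(S)=0$ and using (2), we get
$\langle a_x,S_y\rangle=\langle a_y,S_x\rangle=0$. The vectors
$a_x^\top,a_y^\top$ are nonzero and orthogonal, so
$S_x\parallel a_x^\top$ and $S_y\parallel a_y^\top$. The same holds for
$\hat a$. Therefore
$$
\hat a_x^\top=\tau'a_x^\top,\qquad \hat a_y^\top=\tau a_y^\top
$$
for nowhere zero functions $\tau',\tau$. The third fundamental forms are
conformal when $\tau'=\pm\tau$, and opposite orientations correspond to the
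minus sign. Now $\xi$, $\eta$ and their first derivatives vanish at $S$, and an
affine function vanishing at $S$ is determined by its gradient. So the
condition reads
$$
\eta_x\equiv-\tau\xi_x,\quad \eta_y\equiv\tau\xi_y
\quad\text{mod } N,\qquad N:=\text{span}\{\xi,\eta\}.\tag3
$$

\flushpar Conversely, suppose that (3) holds, that
$\langle\xi,\eta\rangle\neq0$, and that $(x,y)$ are curvature line coordinates
for $F$. The gradients of $\xi,\eta,\xi_x,\xi_y$ form a basis of
$\Bbb R^4_1$, so these four functions have exactly one common zero $S$. By (3),
$S$ lies on both $F$ and $\hat F$, the third fundamental forms are conformal,
and the orientations are opposite. Theorem 1 will show that the curvature
lines correspond as well. We may therefore work with the following
formulation.

\definition{Definition} Legendre immersions $F,\hat F$ with nowhere equal
normals form a {\it Bianchi--Darboux pair} if their lifts satisfy (3), with
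$\tau\neq0$, in curvature line coordinates for $F$. Each is then a
{\it Bianchi--Darboux transform} of the other.\footnote{This allows $S$ to have
singular points. The constructions of [MN, \S\S5--6] allow them too: the
constant of integration there can make $S$ a curvature sphere at any given
point. Wherever $S$ is an immersion, it is a nondegenerate Darboux congruence.}
\enddefinition

\definition{Definition} Null maps $\xi,\eta:M\to V$ form a {\it Moutard pair}
with {\it parameter} $k$ if $\langle\xi,\eta\rangle=k$ is a nonzero constant
and
$$
(\xi+\eta)_x=p\,(\xi-\eta),\qquad (\xi-\eta)_y=q\,(\xi+\eta)\tag4
$$
for some functions $p,q$. This relation is symmetric in $\xi$ and $\eta$.
\enddefinition

\proclaim{Theorem 1} {\rm(i)} Every Bianchi--Darboux pair $F,\hat F$ has lifts
that form a Moutard pair.

{\rm(ii)} Let $\xi$ be a lift of $F$ with $\langle\xi_x,\xi_y\rangle=0$, and
let $(\xi,\eta)$ be a Moutard pair. Then
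$\langle\text{\rm d}\eta,\text{\rm d}\eta\rangle=
\langle\text{\rm d}\xi,\text{\rm d}\xi\rangle$, and $\eta$ is a lift of a
Bianchi--Darboux transform $\hat F$ of $F$. Both surfaces are $L$-isothermic,
with curvature line coordinates $(x,y)$.

{\rm(iii)} If $(x,y)$ are conformal principal coordinates for $F$, the lifts
in {\rm(i)} can be chosen normalized.
\endproclaim

\demo{Proof} (i) Divide $\eta$ by $\tau$, so that $\tau=1$ in (3). Then
multiply both lifts by $|\langle\xi,\eta\rangle|^{-1/2}$. This preserves (3)
and makes $\langle\xi,\eta\rangle$ constant. Now $\xi+\eta$ and $\xi-\eta$
form an orthogonal basis of $N$, and each has constant nonzero square. By (3),
$(\xi+\eta)_x$ lies in $N$. It is orthogonal to $\xi+\eta$, hence a multiple of
$\xi-\eta$. In the same way $(\xi-\eta)_y\parallel\xi+\eta$.

\smallskip
(ii) Equations (4) can be written as
$$
\eta_x+p\eta=-(\xi_x-p\xi),\qquad \eta_y+q\eta=\xi_y-q\xi.
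$$
As $\xi$ and $\eta$ are null and $\langle\xi_x,\xi_y\rangle=0$, this gives
$\langle\text{d}\eta,\text{d}\eta\rangle=
\langle\text{d}\xi,\text{d}\xi\rangle$. So $\eta$ is a lift, and (3) holds with
$\tau=1$. Differentiating (4),
$$
(\xi+\eta)_{xy}=p_y(\xi-\eta)+pq(\xi+\eta),\qquad
(\xi-\eta)_{xy}=q_x(\xi+\eta)+pq(\xi-\eta).\tag5
$$
Thus $\xi_{xy},\eta_{xy}\in N$. Since
$\langle\xi_{xy},\xi\rangle=-\langle\xi_x,\xi_y\rangle=0$, we have
$\xi_{xy}\parallel\xi$, and likewise $\eta_{xy}\parallel\eta$. By (2), $(x,y)$
are curvature line coordinates for both surfaces. Moreover,
$\langle\xi_x,\xi_x\rangle$ depends only on $x$, and
$\langle\xi_y,\xi_y\rangle$ only on $y$. Reparametrizing $x$ and $y$ separately
makes the coordinates conformal.

\smallskip
(iii) If the coordinates are already conformal, these two functions are equal,
hence constant. Multiply both lifts by a suitable constant. \qed
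\enddemo

\flushpar So, once a normalized lift $\xi$ of $F$ is fixed, the transforms of
$F$ correspond to the maps $\eta$ that form a Moutard pair with $\xi$. The
transform determines $\eta$, because (4) forces $\tau=1$. We call
$k=\langle\xi,\eta\rangle$ the {\it parameter} of the transform.

\bigskip
\subheading{4. Integrability: construction of the transforms}

\bigskip
\flushpar Let $\xi$ be a normalized lift of an $L$-isothermic $F$. Then
$\xi_{xy}$ is orthogonal to $\xi_x$ and $\xi_y$, so $\xi_{xy}\parallel\xi$
by (2). Define skew endomorphisms of $V$ by
$$
A\sigma=\langle\xi_x,\sigma\rangle\xi-\langle\xi,\sigma\rangle\xi_x,\qquad
B\sigma=\langle\xi_y,\sigma\rangle\xi-\langle\xi,\sigma\rangle\xi_y.
$$

\proclaim{Theorem 2} For each constant $k\neq0$, the linear system
$$
k\sigma_x=A\sigma,\qquad k\sigma_y=-B\sigma\tag6
$$
is completely integrable and preserves $\langle\sigma,\sigma\rangle$. If
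$\sigma$ is a null solution, then $\eta=k\sigma/\langle\xi,\sigma\rangle$ is,
where defined, a lift of a Bianchi--Darboux transform of $F$ with parameter
$k$. Locally, every transform is obtained in this way.
\endproclaim

\demo{Proof} Since $A$ annihilates $\xi,\xi_y$ and $B$ annihilates
$\xi,\xi_x$, we have $AB=BA=0$. Since $\xi_{xy}\parallel\xi$,
$$
A_y\sigma=\langle\xi_x,\sigma\rangle\xi_y-\langle\xi_y,\sigma\rangle\xi_x
=-B_x\sigma.
$$
So (6) is integrable, and it preserves $\langle\sigma,\sigma\rangle$ because
$A$ and $B$ are skew. For a solution, put $\theta=\langle\xi,\sigma\rangle$.
Then $\text{d}\theta=\langle\text{d}\xi,\sigma\rangle$, and (6) becomes
$$
(\theta\eta)_x=\theta_x\xi-\theta\xi_x,\qquad
(\theta\eta)_y=\theta\xi_y-\theta_y\xi.
$$
This is (4) with $p=\theta_x/\theta$ and $q=\theta_y/\theta$.

Conversely, let $(\xi,\eta)$ be a Moutard pair. By (5), the $\eta$-component of
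$2\xi_{xy}$ is $q_x-p_y$, which therefore vanishes. So locally
$p\,\text{d}x+q\,\text{d}y=\text{d}\log\theta$ for some $\theta>0$, and the
last display holds. Pairing (4) with $\eta$ gives
$\langle\text{d}\xi,\eta\rangle=k\,\text{d}\log\theta$. Hence
$\sigma=\theta\eta/k$ has $\langle\xi,\sigma\rangle=\theta$ and
$\langle\text{d}\xi,\sigma\rangle=\text{d}\theta$, and so solves (6). \qed
\enddemo

\remark{Remark} In a principal frame $(a_0;a_1,\dots,a_4)$ along $F$, write
$\sigma=\langle\sum v^ia_i,\,\cdot-a_0\rangle+r$. Then $r,v^1,\dots,v^4$ are
the transforming functions of [MN, \S5].
\endremark

\bigskip
\subheading{5. Superposition and permutability}

\bigskip
\flushpar For $w\in V$ with $\langle w,w\rangle\neq0$, the {\it reflection in}
$w$ is the isometry
$Ru=u-2\langle u,w\rangle w/\langle w,w\rangle$ of $V$.

\proclaim{Lemma} Let $u,e,w$ be $V$-valued functions of one variable, with
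$\langle w,w\rangle\neq0$, and let $R$ be the reflection in $w$. If
$$
\langle u,e\rangle=0,\qquad u'=\alpha e,\qquad w'=\beta e+\gamma w
$$
for some functions $\alpha,\beta,\gamma$, then $(Ru)'\parallel Re$.
\endproclaim

\demo{Proof} Write $Ru=u-\varphi w$ and $Re=e-\psi w$, where
$\varphi=2\langle u,w\rangle/\langle w,w\rangle$ and
$\psi=2\langle e,w\rangle/\langle w,w\rangle$. Using $\langle u,e\rangle=0$,
we find
$$
\align
\varphi'&=(\alpha-\beta\varphi)\psi-\gamma\varphi,\\
(Ru)'&=\alpha e-\varphi'w-\varphi(\beta e+\gamma w)
=(\alpha-\beta\varphi)\,Re.\qed
\endalign
$$
\enddemo

\flushpar Let $F$ be $L$-isothermic, with normalized lift $\xi$. Let
$F^{(1)},F^{(2)}$ be two Bianchi--Darboux transforms of $F$. By Theorem 1 they
have normalized lifts $\eta_1,\eta_2$ such that $(\xi,\eta_i)$ is a Moutard
pair. Denote its parameter by $k_i$ and its coefficients in (4) by $p_i,q_i$.

\proclaim{Theorem 3 (Permutability Theorem)} Wherever the normals of $F^{(1)}$
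and $F^{(2)}$ differ,
$$
\xi^*=\xi+\frac{k_1-k_2}{\langle\eta_1,\eta_2\rangle}\,(\eta_1-\eta_2)\tag7
$$
is a normalized lift of an $L$-isothermic immersion $F^*$. It is a
Bianchi--Darboux transform of $F^{(1)}$ with parameter $k_2$, and of $F^{(2)}$
with parameter $k_1$. If $k_1\neq k_2$, then $F^*$ differs from $F$ at every
point.
\endproclaim

\demo{Proof} Let $R$ be the reflection in $w=\eta_1-\eta_2$. It is defined
because $\langle w,w\rangle=-2\langle\eta_1,\eta_2\rangle\neq0$, and it
satisfies
$$
R\xi=\xi^*,\qquad R\eta_2=\eta_1.
$$
Hence $\xi^*$ is null and
$\langle\xi^*,\eta_1\rangle=\langle\xi,\eta_2\rangle=k_2$. The vectors
$\xi+\eta_2$ and $\xi-\eta_2$ are orthogonal. Subtracting the equations (4)
for the two pairs gives
$$
w_x=(p_1-p_2)(\xi-\eta_2)-p_1w,\qquad w_y=(q_2-q_1)(\xi+\eta_2)-q_1w.
$$
Apply the Lemma in the variable $x$ with $(u,e)=(\xi+\eta_2,\,\xi-\eta_2)$, and
in the variable $y$ with $(u,e)=(\xi-\eta_2,\,\xi+\eta_2)$. It yields
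$$
(\xi^*+\eta_1)_x\parallel\xi^*-\eta_1,\qquad
(\xi^*-\eta_1)_y\parallel\xi^*+\eta_1.
$$
So $(\eta_1,\xi^*)$ is a Moutard pair with parameter $k_2$. Exchanging the
indices does not change $R$, so $(\eta_2,\xi^*)$ is a Moutard pair with
parameter $k_1$. Now apply Theorem 1(ii). Finally, if $k_1\neq k_2$, then
$\xi^*-\xi$ is not null, so $\xi^*$ is not a multiple of $\xi$. \qed
\enddemo

\medskip
\remark{5.1 The superposition in terms of frames}\endremark

\medskip
\flushpar It remains to compare $F^*$ with the superposition of [MN, \S6], whose
definition we recall. Take a frame $(a_0;a_1,\dots,a_4)$ with $F=[a_0,a_1]$ and
$F^{(1)}=[a_0,a_4]$, such that $\langle a_1,a_4\rangle=-1$,
$\langle a_1,\text{d}a_4\rangle=0$, and $a_2,a_3$ is an orthonormal basis of
$\{a_1,a_4\}^\perp$. The second transform is given as
$F^{(2)}=[a_0+(r/v^4)a_1,\,v]$. Here $v=\sum v^ia_i$ is a null solution, for a
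constant $\lambda$, of the system [MN, (12)], which in vector form is
$$
\text{d}v=(1-\lambda)\bigl(\langle\text{d}a_4,v\rangle a_1
+v^4\,\text{d}a_4\bigr).\tag8
$$
The superposition is defined where $\lambda v^1\neq0$, by
$F^{(1)}\ast_FF^{(2)}=[\bar a_0,\bar a_1]$ with
$$
\bar a_0=a_0+\frac{\lambda r}{v^1}\,a_4,\qquad
\bar a_1=\lambda^{-1}v^1a_1+v^2a_2+v^3a_3+\lambda v^4a_4.
$$

\proclaim{Corollary} The superposition is defined exactly when $k_1\neq k_2$
and the normals of $F^{(1)}$ and $F^{(2)}$ differ. In that case
$$
F^*=F^{(1)}\ast_FF^{(2)}=F^{(2)}\ast_FF^{(1)}.
$$
\endproclaim

\demo{Proof} Write $a_4=t_1\nabla\eta_1$ and $v=t_2\nabla\eta_2$. Pairing with
$a_1\parallel\nabla\xi$ gives $v^4=t_2k_2/(t_1k_1)$. Both $\text{d}a_4$ and
$\text{d}v$ are orthogonal to $a_1$, so (4) gives
$(a_4)_y\equiv t_1\nabla\xi_y$ and $v_y\equiv t_2\nabla\xi_y$ modulo $a_1$.
Then (8) says that $t_2=(1-\lambda)v^4t_1$, that is,
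$$
\lambda=1-k_1/k_2.
$$
Also $v^1=-\langle v,a_4\rangle=-t_1t_2\langle\eta_1,\eta_2\rangle$. This proves
the first assertion.

The affine function $\langle v,\cdot-a_0\rangle+r$ vanishes on $F^{(2)}$, so it
equals $t_2\eta_2$. The affine function
$\bar\sigma=\langle\bar a_1,\cdot-a_0\rangle+r$ vanishes at $\bar a_0$. It is
obtained from $t_2\eta_2$ by multiplying the $\xi$-component by $\lambda^{-1}$
and the $\eta_1$-component by $\lambda$. Therefore
$$
\align
\bar\sigma/t_2
&=\eta_2+(\lambda^{-1}-1)\frac{\langle\eta_1,\eta_2\rangle}{k_1}\,\xi
+(\lambda-1)\frac{k_2}{k_1}\,\eta_1\\
&=\eta_2-\eta_1+\frac{\langle\eta_1,\eta_2\rangle}{k_2-k_1}\,\xi
=\frac{\langle\eta_1,\eta_2\rangle}{k_2-k_1}\,\xi^*.
\endalign
$$
So the line $F^*$ has direction $\bar a_1$, and $\xi^*(\bar a_0)=0$. By
Theorem 3, $F^*$ meets the line $F^{(1)}$, necessarily at a zero of $\xi^*$.
Since $\langle\xi^*,\eta_1\rangle\neq0$, the only such zero on $F^{(1)}$ is
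$\bar a_0$. Hence $F^*=[\bar a_0,\bar a_1]$. The second equality follows because
(7) is symmetric in the indices. \qed
\enddemo

\remark{Remark} Theorem 3 and the Corollary give Theorem 5 of [MN] on the whole
domain where its superposition is defined. For $k_1=k_2$, formula (7) returns
$F$ itself. For $k_1\neq k_2$, the domain is open and dense. Indeed, suppose
that $\nabla\eta_2=t\nabla\eta_1$ on an open set. Pairing with $\nabla\xi$ gives
$t=k_2/k_1$. By (4), both $(\nabla\eta_1)_y$ and $(\nabla\eta_2)_y$ are
congruent to $\nabla\xi_y\not\equiv0$ modulo $\nabla\xi$ and $\nabla\eta_1$.
Hence $t=1$, a contradiction.
\endremark

\Refs
\widestnumber\key{BHMR}

\ref\key BDPP \by F. E. Burstall, N. M. Donaldson, F. Pedit, U. Pinkall
\paper Isothermic submanifolds of symmetric $R$-spaces
\paperinfo arXiv:0906.1692\endref

\ref\key BHMR \by F. Burstall, U. Hertrich-Jeromin, C. M\"uller, W. Rossman
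\paper Semi-discrete isothermic surfaces
\paperinfo arXiv:1506.04730\endref

\ref\key BHPR \by F. E. Burstall, U. Hertrich-Jeromin, M. Pember, W. Rossman
\paper Polynomial conserved quantities of Lie applicable surfaces
\paperinfo arXiv:1707.01713\endref

\ref\key BS1 \by A. I. Bobenko, Yu. B. Suris
\paper Discrete differential geometry. Consistency as integrability
\paperinfo arXiv:math/0504358\endref

\ref\key BS2 \by A. I. Bobenko, Yu. B. Suris
\paper Isothermic surfaces in sphere geometries as Moutard nets
\paperinfo arXiv:math/0610434\endref

\ref\key Bu \by F. Burstall
\paper Notes on transformations in integrable geometry
\paperinfo arXiv:1511.04216\endref

\ref\key CPR \by J. Cho, M. Pember, W. Rossman
\paper Special cases of the discretization principle via permutability
\paperinfo arXiv:2603.21870\endref

\ref\key E \by L. P. Eisenhart
\paper Surfaces with isothermal representation of their lines of curvature and
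their transformations
\jour Trans. Amer. Math. Soc. \vol 9 \yr 1908\endref

\ref\key MN \by E. Musso, L. Nicolodi
\paper The Bianchi--Darboux transform of $L$-isothermic surfaces
\jour Internat. J. Math. \vol 11 \yr 2000 \pages 911--924
\finalinfo Numbering as in arXiv:math/0001062\endref

\ref\key RS \by C. Rogers, A. Szereszewski
\paper A B\"acklund transformation for $L$-isothermic surfaces
\jour J. Phys. A \vol 42 \yr 2009\endref

\endRefs
\enddocument
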